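\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NS}{\mathit{NS}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\bD}{\mathbf{\Delta}_1}
\newcommand{\bS}{\mathbf{\Sigma}_1}

\title[Trees and the complexity of non-stationary ideals]{Forcing axioms, trees and the complexity of non-stationary ideals}
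\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E57, 03E35, 03E47, 03E05}
\keywords{Non-stationary ideals, $\Delta_1$-definability, Proper Forcing Axiom, Martin's Maximum, tree property}

\begin{document}

\begin{abstract}
Cox and L\"ucke proved that $\MM^{++}$ is compatible with the $\bD$-definability of the non-stationary ideal on $\omega_2$ restricted to countable cofinality. We show that the corresponding statement for the full ideal is false: $\PFA$ implies that $\NS_{\omega_2}$ is not $\bD$-definable. More generally, for every uncountable $\kappa=\kappa^{<\kappa}$, we isolate an ideal $J[\kappa]$ that governs the problem. If $\NS\res S$ is $\bD$-definable, then $S\in J[\kappa]$. Conversely, a single ${<}\kappa$-directed closed poset with the $\kappa^+$-chain condition makes $\NS\res S$ $\bD$-definable for all ground model sets $S\in J[\kappa]$. This extends the theorem of Cox and L\"ucke to $\PFA$ and to sets outside the approachability ideal. It also shows that $\NS_\kappa$ can be made $\bD$-definable at every inaccessible cardinal that is not weakly compact.
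\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be an uncountable regular cardinal. We write $\NS_\kappa$ for the ideal of non-stationary subsets of $\kappa$ and set $\NS\res S=\NS_\kappa\cap\wp(S)$ for $S\subseteq\kappa$. A subset of $\wp(\kappa)$ is \emph{$\bS$-definable} if it is definable by a $\Sigma_1$-formula with parameters in $\HH(\kappa^+)$. It is \emph{$\bD$-definable} if its complement is $\bS$-definable as well. Non-stationarity is witnessed by a club, so $\NS\res S$ is always $\bS$-definable. Its $\bD$-definability means that the stationarity of subsets of $S$ also has witnesses.

The study of this property goes back to the work of Mekler and Shelah \cite{MS} and of Mekler and V\"a\"an\"anen \cite{MV} on canary trees; see \cite{survey} for a survey. Under $\mathrm{GCH}$, Hyttinen and Rautila \cite{HR} forced the $\bD$-definability of the restriction of $\NS_{\mu^+}$ to points of cofinality $\mu$, for regular $\mu$. Friedman, Wu and Zdomskyy \cite{FWZ} obtained the $\bD$-definability of the full ideal at any given successor cardinal by forcing over $\mathrm L$. Friedman and Wu \cite{FW} treated restrictions to sets of measure zero at a measurable cardinal, and showed that $\NS_\kappa$ is not $\bD$-definable if $\kappa$ is weakly compact. By results of Hoffelner, Larson, Schindler and Wu \cite{HLSW1,HLSW2}, the $\bD$-definability of $\NS_{\omega_1}$ is refuted by Martin's Maximum, but is consistent with $\PFA$.

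The effect of forcing axioms at $\omega_2$ was studied by Cox and L\"ucke \cite{CL}. For $n<2$, let $S^2_n$ be the set of ordinals below $\omega_2$ of cofinality $\omega_n$. Their main theorem says that each of the axioms $\MM^{+\mu}$ ($0\le\mu\le\omega_1$) and $\PFA^{+\mu}$ ($1\le\mu\le\omega_1$) is compatible with the $\bD$-definability of $\NS\res S^2_0$. Their forcing handles the subsets of $S^2_1$ in Shelah's approachability ideal $I[\omega_2]$, and stationary reflection then transfers the definability to $S^2_0$. For the full ideal, they obtained the analogous result only for forcing axioms compatible with $\mathrm{CH}$. Our first result shows that this limitation cannot be removed.

\begin{theorem}\label{thm:PFA}
$\PFA$ implies that neither $\NS_{\omega_2}$ nor $\NS\res S^2_1$ is $\bD$-definable.
\end{theorem}

This raises the problem of determining which restrictions can be $\bD$-definable. The relevant notion is a variant of approachability in which bounds on order types are replaced by the absence of a long chain.

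\begin{definition}\label{def:J}
A \emph{tree on $\kappa$} is a tree $T$ whose underlying set is a subset of $\kappa$. It is \emph{branchless} if it has no chain of cardinality $\kappa$. Let $R(T)$ be the set of limit ordinals $\delta<\kappa$ such that some chain of $T$ is an unbounded subset of $\delta$, and set
\[
J[\kappa]=\{S\subseteq\kappa\mid S\setminus R(T)\in\NS_\kappa\text{ for some branchless tree $T$ on $\kappa$}\}.
\]
\end{definition}

The next two theorems show that membership in $J[\kappa]$ is necessary for $\bD$-definability and, after directed closed forcing, also sufficient.

\begin{theorem}\label{thm:neg}
Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$, and let $S\subseteq\kappa$. If $\NS\res S$ is $\bD$-definable, then $S\in J[\kappa]$.
\end{theorem}

\begin{theorem}\label{thm:pos}
Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$, and let $\theta>\kappa$ be a cardinal with $\theta^\kappa=\theta$. There is a ${<}\kappa$-directed closed poset with the $\kappa^+$-chain condition such that, for every generic filter $G$, we have $2^\kappa=\theta$ in $\VV[G]$ and the following statements are equivalent for all $S\in\wp(\kappa)^\VV$:
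\begin{enumerate}
\item $\NS\res S$ is $\bD$-definable in $\VV[G]$.
\item $S\in J[\kappa]$ holds in $\VV[G]$.
\item In $\VV$, the Cohen forcing $\Add(\kappa,1)$ forces $S\in J[\kappa]$.
\end{enumerate}
These statements hold for all $S\in J[\kappa]^\VV$.
\end{theorem}

In particular, $\NS\res S$ is $\bD$-definable in some ${<}\kappa$-directed closed extension if and only if $S\in J[\kappa]$ holds in some such extension. No reflection principle is involved. At $\omega_2$, we get the following strengthening of the main theorem of \cite{CL}. It adds the case of $\PFA$ itself and enlarges the class of sets covered.

\begin{theorem}\label{thm:FA}
Let $\FA$ be $\MM^{+\mu}$ or $\PFA^{+\mu}$, where $0\le\mu\le\omega_1$. Assume $\FA$ and let $\theta>\omega_2$ satisfy $\theta^{\omega_2}=\theta$. Then some ${<}\omega_2$-directed closed, cardinal-preserving poset forces that $\FA$ holds, that $2^{\omega_2}=\theta$, and that $\NS\res S$ is $\bD$-definable for every $S\in J[\omega_2]^\VV$.

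In $\VV$, the ideal $J[\omega_2]$ contains $S^2_0$, all elements of $I[\omega_2]$, and a stationary subset of every stationary set. Some stationary set in $J[\omega_2]$ has no stationary subset in $I[\omega_2]$.
\end{theorem}

The earlier consistency results for the full ideal that we know of all concern successor cardinals. Theorem \ref{thm:pos} has no such restriction, and it yields a converse to the result of Friedman and Wu on weak compactness.

\begin{corollary}\label{cor:inacc}
Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$.
\begin{enumerate}
\item If there is a $\kappa$-Aronszajn tree, then some ${<}\kappa$-directed closed poset with the $\kappa^+$-chain condition forces $\NS_\kappa$ to be $\bD$-definable.
\item If $\kappa$ is inaccessible, then $\NS_\kappa$ is $\bD$-definable in some ${<}\kappa$-directed closed extension if and only if $\kappa$ fails to be weakly compact in some such extension.
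\end{enumerate}
\end{corollary}

\section{Preliminaries}

Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. We use the following known results. The notation for forcing axioms is that of \cite{CL}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:tree} Let $\mathcal A\subseteq\wp(\kappa)$ be $\bS$-definable. Then there is a set $U\subseteq\bigcup_{\beta<\kappa}({}^\beta2\times{}^\beta\kappa)$, closed under restrictions, such that $x\in\mathcal A$ if and only if some $y\in{}^\kappa\kappa$ satisfies $(\chi_x\res\beta,y\res\beta)\in U$ for all $\beta<\kappa$. Here $\chi_x$ is the characteristic function of $x$. See \cite[Section 2]{L12}.
\item\label{F:guess} (Viale--Wei\ss\ \cite{VW}) Under $\PFA$, there are stationarily many $N\prec\HH(\omega_3)$ with $|N|=\omega_1\subseteq N$ that have the following \emph{guessing property}: if $d\subseteq\omega_2$ and $d\cap z\in N$ for all countable $z\in N$, then $d\cap N=e\cap N$ for some $e\in N$.
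\item\label{F:pres} $\PFA$ implies $2^\omega=2^{\omega_1}=\omega_2$ (see \cite{Jech}). For $0\le\mu\le\omega_1$, the axioms $\MM^{+\mu}$ and $\PFA^{+\mu}$ are preserved by ${<}\omega_2$-directed closed forcing (see \cite{Larson}, \cite{KY} and \cite[Theorem 4.7]{Cox}).
\item\label{F:cohen} A ${<}\kappa$-closed poset of size $\kappa$ in which every condition has two incompatible extensions is forcing equivalent to $\Add(\kappa,1)$ (see \cite[Section 14]{Cum}).
\end{enumerate}

Recall that $S\in I[\omega_2]$ if there is a sequence $\langle z_\alpha\mid\alpha<\omega_2\rangle$ of countable subsets of $\omega_2$ such that all but non-stationarily many $\delta\in S$ have a cofinal subset whose proper initial segments lie in $\{z_\alpha\mid\alpha<\delta\}$. Enumerating the finite sets shows that $S^2_0\in I[\omega_2]$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item\label{b:ideal} $J[\kappa]$ is a possibly improper ideal containing $\NS_\kappa$.
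\item\label{b:closed} If $T$ is a branchless tree on $\kappa$, then ${<}\kappa$-closed forcing keeps $T$ branchless and does not change $R(T)$. Hence such forcing preserves membership in $J[\kappa]$.
\item\label{b:app} $I[\omega_2]\subseteq J[\omega_2]$.
\item\label{b:aron} If there is a $\kappa$-Aronszajn tree, then $\kappa\in J[\kappa]$.
\item\label{b:wc} If $\kappa$ is weakly compact, then $\kappa\notin J[\kappa]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only closure under unions needs an argument. Given branchless trees $T_0$ and $T_1$, copy $T_n$ along the map $\alpha\mapsto2\cdot\alpha+n$. The disjoint sum $T$ of the copies is branchless, and $R(T)=R(T_0)\cup R(T_1)$.

(2) Given a name for a chain of size $\kappa$, a descending $\kappa$-sequence of conditions deciding more and more of its elements produces such a chain in the ground model. The set $R(T)$ is unchanged because no bounded subsets of $\kappa$ are added.

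(3) Let $\langle z_\alpha\mid\alpha<\omega_2\rangle$ witness $S\in I[\omega_2]$. Let $T$ consist of the least indices of the sets listed, ordered by proper end-extension of these sets. Chains of $T$ have size at most $\omega_1$. For club many $\delta$, the set $\bigcup_{\alpha<\beta}z_\alpha$ is bounded in $\delta$ for all $\beta<\delta$. If such a $\delta$ has a cofinal subset as in the definition of $I[\omega_2]$, then the least indices of its proper initial segments form a chain that is unbounded in $\delta$.

(4) Let $T$ be a $\kappa$-Aronszajn tree with underlying set $\kappa$. For club many $\delta$, the nodes of height less than $\delta$ are exactly the ordinals below $\delta$, and for each $\beta<\delta$ the heights of the nodes in $\beta$ are bounded below $\delta$. The predecessors of a node of height $\delta$ then witness $\delta\in R(T)$.

(5) The statement that a tree $T$ on $\kappa$ has no unbounded chain is $\Pi^1_1$ over $\VV_\kappa$. If it is true, it reflects to stationarily many $\delta$, and these lie outside $R(T)$.
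\end{proof}

\section{Generalizing an argument for weakly compact cardinals}

The proof of Theorem \ref{thm:neg} adapts the reflection arguments used at large cardinals in \cite{FW} and \cite{AHKM}. The point is that one only needs to reflect the absence of witnesses whose initial segments appear early in a fixed enumeration. This restriction is in the spirit of Wei\ss's slender lists \cite{Weiss}, and it makes the argument available at successor cardinals.

\begin{lemma}\label{lem:complete}
Let $S\in\wp(\kappa)\setminus J[\kappa]$ and let $\mathcal A\subseteq\wp(\kappa)$ be $\bS$-definable. There is a map $f:\wp(\kappa)\to\wp(S)$ such that, for all $x\subseteq\kappa$:
\begin{enumerate}
\item Whether $\delta\in f(x)$ depends only on $\delta$ and $x\cap\delta$.
\item $x\in\mathcal A$ if and only if $f(x)$ is non-stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $U$ as in \ref{F:tree} and a bijection $\pi:\kappa\to{}^{<\kappa}\kappa$. Set $U_x=\{w\mid(\chi_x\res\dom(w),w)\in U\}$. Let $f(x)$ be the set of limit ordinals $\delta\in S$ for which there is no $y\in{}^\delta\kappa$ with
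\begin{equation}\label{eq:local}
y\res\beta\in U_x\cap\pi[\delta]\quad\text{for all }\beta<\delta.
\end{equation}
Then (1) is clear. If $y$ witnesses $x\in\mathcal A$, then $y\res\delta$ satisfies \eqref{eq:local} for club many $\delta$, so $f(x)$ is non-stationary.

Suppose that $x\notin\mathcal A$. Then $T=\pi^{-1}[U_x]$, ordered by proper inclusion of the $\pi$-values, is a branchless tree on $\kappa$. Hence $S\setminus R(T)$ is stationary. Let $C$ be the club of limit ordinals $\delta$ such that, for every $\alpha<\delta$, the lengths of the sequences in $\pi[\alpha]$ are bounded below $\delta$. If $\delta\in C$ and $y$ satisfies \eqref{eq:local}, then the chain $\{\pi^{-1}(y\res\beta)\mid\beta<\delta\}$ is unbounded in $\delta$. Thus $f(x)$ contains the stationary set $(C\cap S)\setminus R(T)$.
\end{proof}

So, for $S\notin J[\kappa]$, the set $\NS\res S$ is complete among the $\bS$-definable sets under continuous reductions.

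\begin{proof}[Proof of Theorem \ref{thm:neg}]
Suppose that $S\notin J[\kappa]$ and that $\mathcal A=\wp(\kappa)\setminus(\NS\res S)$ is $\bS$-definable. Take $f$ as in Lemma \ref{lem:complete}. By clause (1), we can recursively construct $x$ with $x=f(x)$. By clause (2), we have $x\in\mathcal A$ if and only if $x\in\NS\res S$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:dense}
Every stationary subset of $\kappa$ has a stationary subset in $J[\kappa]$.
\end{corollary}

\begin{proof}
Let $S$ be a counterexample, and fix an injective enumeration $\langle c_\alpha\mid\alpha<\kappa\rangle$ of the closed bounded subsets of $\kappa$. For $X\subseteq S$, order $T_X=\{\alpha\mid c_\alpha\cap X=\emptyset\}$ by proper end-extension of the sets $c_\alpha$. If $X$ is stationary, then $T_X$ is branchless, so $S\cap R(T_X)$ lies in $J[\kappa]$ and is therefore non-stationary. If $X$ is non-stationary, then $T_X$ has a chain of size $\kappa$, so $R(T_X)$ contains a club.

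Hence $X$ is stationary if and only if some club is disjoint from $S\cap R(T_X)$. This is a $\Sigma_1$-statement in the parameters $S$, $\HH(\kappa)$ and the enumeration. Theorem \ref{thm:neg} now gives $S\in J[\kappa]$, a contradiction.
\end{proof}

\section{The main technical result}

\begin{theorem}\label{thm:tech}
Let $\theta>\kappa$ be a cardinal with $\theta^\kappa=\theta$. There is a ${<}\kappa$-directed closed poset $\PP$ with the $\kappa^+$-chain condition such that the following statements hold in $\VV[G]$ whenever $G$ is $\PP$-generic over $\VV$:
\begin{enumerate}
\item\label{t:size} $2^\kappa=\theta$.
\item\label{t:cohen} Every subset of $\kappa$ lies in an intermediate $\Add(\kappa,1)$-generic extension of $\VV$.
\item\label{t:def} There is a $\bS$-definable family $\mathcal S$ of stationary subsets of $\kappa$ that contains every stationary subset of $R(T)$, for every branchless tree $T\in\VV$ on $\kappa$.
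\end{enumerate}
\end{theorem}

The forcing first adds a sequence $a:\kappa\to\HH(\kappa)$. It then certifies a stationary set $X$ by shooting a club on which $a$ fails to guess a triple $(X,E,y)$. Coding by club shooting is also used in \cite{FW,FWZ}. The idea of obtaining closure of the whole iteration from the freedom to choose $a(\delta)$ last comes from the canary tree forcings of \cite{MS,HR,CL}.

The main difficulty is to keep the certified sets stationary. For this we add \emph{protection coordinates}. They prevent $a$ from guessing functions that follow a chain of a branchless tree on a given club. We can then find lower bounds in tails of the iteration by writing the nodes of a chain into the generic functions $y$.

Let $\lambda$ be the ordinal product $\theta\cdot\kappa^+$, and set $\rho_j=1+\theta\cdot j$ for $j<\kappa^+$. We call $[\rho_j,\rho_{j+1})$ the \emph{$j$-th block}. The ordinals $\rho_j$ are the \emph{Cohen coordinates}, and all other non-zero ordinals below $\lambda$ are \emph{club coordinates}. Both $\lambda$ and the ordinals $\rho_{j+1}$ have cofinality greater than $\kappa$.

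We define posets $\PP_\eta$ for $1\le\eta\le\lambda$ by recursion. At each club coordinate $\xi$, we will choose a nice $\PP_\xi$-name $\dot K_\xi$ for a subset of $\{\delta<\kappa\mid a(\delta)\neq\emptyset\}$, where $a$ is the function added at coordinate $0$.

\begin{definition}\label{def:P}
A condition in $\PP_\eta$ is a function $p$ with $0\in\dom(p)\subseteq\eta$ and $|\dom(p)|<\kappa$ such that, for some $\gamma_p<\kappa$, called the \emph{height} of $p$, the following statements hold:
\begin{enumerate}
\item Each $p(\xi)$ is a function with domain $\gamma_p+1$.
\item $p(0)$ takes values in $\HH(\kappa)$, and $p(\xi)$ takes values in $\kappa$ if $\xi$ is a Cohen coordinate.
\item If $\xi\in\dom(p)$ is a club coordinate, then $p(\xi)$ is the characteristic function of a closed set $c^p_\xi\subseteq\gamma_p+1$.
\item\label{P:avoid} For such $\xi$, we have $p\res\xi\in\PP_\xi$ and $p\res\xi\Vdash_{\PP_\xi}c^p_\xi\cap\dot K_\xi=\emptyset$.
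\end{enumerate}
We let $q\le p$ if $\dom(p)\subseteq\dom(q)$ and $p(\xi)\subseteq q(\xi)$ for all $\xi\in\dom(p)$. Set $\PP=\PP_\lambda$.
\end{definition}

\begin{remark}\label{rem:new}
Suppose that $q$ satisfies all requirements except possibly \eqref{P:avoid}, and that $q$ extends all members of a given set of conditions. Call $\beta\in c^q_\xi$ \emph{new} if it is not in $c^p_\xi$ for any $p$ in this set. By induction on $\xi$, to see that $q$ is a condition it suffices to check the following for each new $\beta\in c^q_\xi$: if $q\res\xi\in\PP_\xi$, then $q\res\xi\Vdash\beta\notin\dot K_\xi$. In particular, we can always enlarge the domain or the height of a condition by filling in zeros.
\end{remark}

The next two lemmas do not depend on the choice of the names $\dot K_\xi$. They hold for each $\PP_\eta$ in place of $\PP$, and so they are available during the recursion.

\begin{lemma}\label{lem:closed}
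$\PP$ is ${<}\kappa$-directed closed, has the $\kappa^+$-chain condition and has size at most $\theta$.
\end{lemma}

\begin{proof}
Take the coordinatewise union of a non-empty directed set of fewer than $\kappa$ conditions. If the heights have a maximum, the union has no new points and is a lower bound. Otherwise, let $\delta$ be the supremum of the heights. Extend the union at $\delta$ by the value $1$ at club coordinates and the value $\emptyset$ at all other coordinates. The only new point is $\delta$, and $a(\delta)=\emptyset$ ensures $\delta\notin K_\xi$.

By the $\Delta$-system lemma, any $\kappa^+$ conditions include two of the same height that agree on their common domain. Their union has no new points, so it is a common extension. The bound on the size follows from $\theta^{<\kappa}=\theta$.
\end{proof}

Call $\Gamma\subseteq\lambda$ \emph{self-contained} if $0\in\Gamma$ and, for each club coordinate $\xi\in\Gamma$, all conditions occurring in $\dot K_\xi$ have domains contained in $\Gamma$. Every ordinal $\eta\in[1,\lambda]$ is self-contained. Set $\PP_\Gamma=\{p\in\PP\mid\dom(p)\subseteq\Gamma\}$.

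\begin{lemma}\label{lem:sub}
If $\Gamma$ is self-contained and $p\in\PP$, then $p\res\Gamma\in\PP_\Gamma$, and every extension of $p\res\Gamma$ in $\PP_\Gamma$ is compatible with $p$. Hence $\PP_\Gamma$ is a complete suborder of $\PP$.
\end{lemma}

\begin{proof}
If $r\in\PP_\Gamma$ extends $p\res\Gamma$, fill the coordinates of $p$ outside $\Gamma$ with zeros up to height $\gamma_r$ and adjoin them to $r$. The result has no new points, so it is a common extension of $r$ and $p$.

We show by induction on $\eta$ that $p\res\Gamma$ is a condition for all $p\in\PP_\eta$. Let $\xi\in\Gamma\cap\dom(p)$ be a club coordinate and let $\beta\in c^p_\xi$. Suppose that $p\res(\Gamma\cap\xi)$ does not force $\beta\notin\dot K_\xi$. Then it has an extension $r\in\PP_\xi$ below some $r_0$ with $(\check\beta,r_0)\in\dot K_\xi$. By induction, $r\res\Gamma$ is a condition. It extends $r_0$, and it is compatible with $p\res\xi$ by the first paragraph. This contradicts \eqref{P:avoid}.
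\end{proof}

Consequently, if $p\in\PP$ forces an absolute statement about $\PP_\xi$-names, then $p\res\xi$ forces it in $\PP_\xi$. We use this without further mention.

Let $G$ be $\PP$-generic and set $G_\eta=G\cap\PP_\eta$. The filter $G$ yields the function $a:\kappa\to\HH(\kappa)$, a function $y_j:\kappa\to\kappa$ at each coordinate $\rho_j$, and a closed set $C_\xi$ disjoint from $K_\xi$ at each club coordinate $\xi$. Any condition can be lengthened by one step with $a$-value $\emptyset$, and the added ordinal can be put into whichever sets $c_\xi$ we like. Hence the $C_\xi$ are pairwise distinct clubs.

Using diagonal intersections, choose for each $j<\kappa^+$ a $\PP_{\rho_j+1}$-name $\dot E_j$ for a club such that it is forced that
\begin{equation}\label{eq:E}
y_j[\nu]\subseteq\nu\text{ for all }\nu\in E_j,\qquad E_j\setminus E_i\text{ is bounded in $\kappa$ for all }i<j.
\end{equation}
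Let $\mathcal T$ be the set of all sequences $\vec T=\langle T_\nu\mid\nu<\kappa\rangle$ of branchless trees on $\kappa$, as computed in $\VV$.

\begin{definition}
Let $X,E,Z\subseteq\kappa$, let $y:\kappa\to\kappa$ and let $\vec T\in\mathcal T$.
\begin{enumerate}
\item $A(X,E,y)$ is the set of limit ordinals $\delta<\kappa$ with $a(\delta)=(X\cap\delta,E\cap\delta,y\res\delta)$.
\item $B(Z,\vec T)$ is the set of limit ordinals $\delta<\kappa$ such that $a(\delta)$ is a triple $(x,e,z)$ with $x,e\subseteq\delta$ and $z:\delta\to\kappa$, and there are $\beta,\nu<\delta$ with
\[
z(\alpha)<_{T_\nu}z(\alpha')\quad\text{for all $\alpha<\alpha'$ in }(e\cap Z)\setminus\beta.
\]
\end{enumerate}
\end{definition}

Whether $\delta\in B(Z,\vec T)$ depends only on $a(\delta)$, $Z\cap\delta$ and $\vec T$. Note also that we do not require $e\cap Z$ to be unbounded in $\delta$.

\begin{definition}\label{def:K}
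Each club coordinate $\xi$ in the $j$-th block is of one of two kinds.
\begin{enumerate}
\item A \emph{coding coordinate} carries a nice $\PP_{\rho_j}$-name $\dot X_\xi$ for a subset of $\kappa$. It is \emph{active} if $j$ is a successor ordinal and, in $\VV[G_{\rho_j}]$, the set $X_\xi$ is a stationary subset of $R(T)$ for some branchless tree $T\in\VV$ on $\kappa$. We let $K_\xi=A(X_\xi,E_j,y_j)$ if $\xi$ is active, and $K_\xi=\emptyset$ otherwise.
\item A \emph{protection coordinate} carries a nice $\PP_\xi$-name $\dot D_\xi$ for a club and a sequence $\vec T^\xi\in\mathcal T$. We let $Z_\xi=D_\xi\cup(\kappa\setminus E_j)$ and $K_\xi=B(Z_\xi,\vec T^\xi)$.
\end{enumerate}
\end{definition}

We have $|\mathcal T|\le2^\kappa\le\theta$, and for each $\eta$ there are at most $\theta$ nice $\PP_\eta$-names for subsets of $\kappa$. Moreover, each nice $\PP_{\rho_{j+1}}$-name for a subset of $\kappa$ is a $\PP_\eta$-name for some $\eta<\rho_{j+1}$. By the usual bookkeeping, we can therefore arrange the following for every $j<\kappa^+$:
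\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Every subset of $\kappa$ in $\VV[G_{\rho_j}]$ equals $X_\xi$ for some coding coordinate $\xi$ in the $j$-th block.
\item\label{B2} For every club $D\in\VV[G_{\rho_{j+1}}]$ and every $\vec T\in\mathcal T$, some protection coordinate $\xi$ in the $j$-th block has $D_\xi=D$ and $\vec T^\xi=\vec T$.
\end{enumerate}
This completes the definition of $\PP$. We first show that no unintended certificates appear.

\begin{lemma}\label{lem:nofalse}
In $\VV[G]$, let $X\subseteq\kappa$, let $E$ be a club and let $y:\kappa\to\kappa$. If $A(X,E,y)$ is non-stationary, then $X=X_\xi$ for some active coding coordinate $\xi$.
\end{lemma}

\begin{proof}
Suppose that $p_0$ forces $\dot X,\dot E,\dot y$ to be a counterexample and $\dot C$ to be a club disjoint from $A(\dot X,\dot E,\dot y)$. In $\VV$, build a descending sequence $\langle p_n\mid n<\omega\rangle$ with strictly increasing heights $\gamma_n$ such that:
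\begin{enumerate}[label=(\alph*)]
\item $p_{n+1}$ decides $\dot X\cap\gamma_n$, $\dot E\cap\gamma_n$ and $\dot y\res\gamma_n$, and forces $\dot C$ to meet $(\gamma_n,\gamma_{n+1})$.
\item For each coding coordinate $\xi\in\dom(p_n)$, either $p_{n+1}$ forces $\xi$ to be inactive, or it decides $\alpha\in\dot X$ and $\alpha\in\dot X_\xi$ in opposite ways for some $\alpha<\gamma_{n+1}$.
\item For each protection coordinate $\xi\in\dom(p_n)$ and each $\nu<\gamma_n$, there are $\alpha<\alpha'$ in $(\gamma_n,\gamma_{n+1})$ such that $p_{n+1}$ forces $\alpha,\alpha'\in\dot E\cap\dot Z_\xi$ and forces that $\dot y(\alpha)<_{T^\xi_\nu}\dot y(\alpha')$ fails.
\end{enumerate}
There are fewer than $\kappa$ tasks at each step. Those in (c) can be met because $E\cap Z_\xi$ contains a club and $T^\xi_\nu$ is still branchless in $\VV[G]$.

Let $\delta=\sup_n\gamma_n$, and let $(x,e,z)$ be the value of $(\dot X\cap\delta,\dot E\cap\delta,\dot y\res\delta)$ determined by (a). Define $q$ from the $p_n$ as in the proof of Lemma \ref{lem:closed}, but with $q(0)(\delta)=(x,e,z)$. Let $\xi\in\dom(q)$ be a club coordinate with $q\res\xi\in\PP_\xi$. If $\xi$ is a coding coordinate, then by (b) the condition $q\res\xi$ forces that $\xi$ is inactive or $x\ne\dot X_\xi\cap\delta$. If $\xi$ is a protection coordinate, then by (c) it forces that no $\beta,\nu<\delta$ witness $\delta\in B(\dot Z_\xi,\vec T^\xi)$. In both cases $q\res\xi\Vdash\delta\notin\dot K_\xi$.

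By Remark \ref{rem:new}, $q$ is a condition below $p_0$. It forces $\delta\in\dot C\cap A(\dot X,\dot E,\dot y)$, a contradiction.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:tail}
Let $i<\kappa^+$, let $\rho=\rho_{i+1}$ and let $T\in\VV$ be a branchless tree on $\kappa$. If $X$ is a stationary subset of $R(T)$ in $\VV[G_\rho]$, then $X$ is stationary in $\VV[G]$.
\end{lemma}

\begin{proof}
Work in $\VV[G_\rho]$, and let $\QQ=\{p\in\PP\mid p\res\rho\in G_\rho\}$ be the quotient forcing. Every dense open subset of $\PP$ in $\VV$ has dense intersection with $\QQ$, and any fewer than $\kappa$ elements of $G_\rho$ have a lower bound in $G_\rho$. The symbol $\Vdash$ continues to denote forcing over $\VV$. Fix $p_*\in\QQ$ and a $\PP$-name $\dot C\in\VV$ for a club. It suffices to find $\delta\in X$ and $q\le p_*$ in $\QQ$ with $q\Vdash\delta\in\dot C$.

For a non-empty descending sequence $\sigma$ in $\QQ$ of length less than $\kappa$, set
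\[
\beta_\sigma=\sup\{\gamma_p+1\mid p\text{ occurs in }\sigma\},\qquad
d_\sigma=\bigcup\{\dom(p)\setminus\rho\mid p\text{ occurs in }\sigma\}.
\]
For $t,\mu<\kappa$, call $q\in\QQ$ a \emph{$(\sigma,t,\mu)$-step} if:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $q$ is a lower bound of $\sigma$ with $\gamma_q>\max(\beta_\sigma+1,\mu)$, and for each Cohen coordinate $\rho_j\in d_\sigma$,
\[
q(\rho_j)(\beta_\sigma)=t\quad\text{and}\quad q(\rho_j)(\beta_\sigma+1)=\mu.
\]
\item\label{S2} $q$ forces that $[\beta_\sigma,\gamma_q]$ meets $\dot C$, and that it meets $\dot D_\xi$ for each protection coordinate $\xi\in d_\sigma$.
\item\label{S3} If $d_\sigma$ meets the $j$-th block, then $\rho_j\in\dom(q)$ and $q\Vdash\dot E_j\setminus\dot E_i\subseteq\gamma_q$.
\end{enumerate}
By \eqref{eq:E} and Lemma \ref{lem:closed}, the conditions satisfying \ref{S2} and \ref{S3} form a dense open subset of $\PP$ in $\VV$. So a step exists as soon as some $q\in\QQ$ satisfies \ref{S1}. Let $F(\sigma,t,\mu)$ be a $(\sigma,t,\mu)$-step whenever one exists.

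Since $\kappa^{<\kappa}=\kappa$, there is a set $Q\subseteq\QQ$ of size $\kappa$ that contains $p_*$ and is closed under $F$. Let $\langle\pi_\alpha\mid\alpha<\kappa\rangle$ enumerate all pairs $(\sigma,t)$ as above in which $\sigma$ is a sequence from $Q$. Let $D$ be the club of all limit ordinals $\nu<\kappa$ such that
\begin{equation}\label{eq:D}
\text{$F(\pi_\alpha,\mu)$ has height less than $\nu$ whenever $\alpha,\mu<\nu$ and it is defined.}
\end{equation}
By the chain condition, the union of the domains of the elements of $Q$ is covered by a set of size $\kappa$ in $\VV$. Hence there is $\vec T\in\mathcal T$ with $T_0=T$ that lists every $T^\xi_\nu$ with $\nu<\kappa$ and $\xi$ a protection coordinate in this union. Set $Z=D\cup(\kappa\setminus E_i)$. By \ref{B2} for the $i$-th block, $\VV[G_\rho]$ contains a club $C^*$ with
\begin{equation}\label{eq:Cstar}
C^*\cap B(Z,\vec T)=\emptyset.
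\end{equation}

We define $q_t\in Q$ for $t\in T$ by recursion on $<_T$. Let $\sigma_t=\langle p_*\rangle^\frown\langle q_s\mid s<_Tt\rangle$, which has length less than $\kappa$, and write $\beta_t=\beta_{\sigma_t}$. Choose $\mu_t\in C^*$ above $t$ and $\beta_t$ so large that:
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $(\sigma_t,t)=\pi_\alpha$ for some $\alpha<\mu_t$.
\item\label{M2} For all $\nu<\beta_t$ and all protection coordinates $\xi\in d_{\sigma_t}$, the tree $T^\xi_\nu$ occurs in $\vec T\res\mu_t$.
\end{enumerate}
Then set $q_t=F(\sigma_t,t,\mu_t)$, and write $\gamma_t$ for its height. The following claim shows that the recursion never breaks down.

\begin{claim}\label{claim:step}
Let $b$ be a downward closed, possibly empty chain in $T$ such that $q_s$ is defined for all $s\in b$. Let $\sigma=\langle p_*\rangle^\frown\langle q_s\mid s\in b\rangle$. Then a $(\sigma,t,\mu)$-step exists for all $t,\mu<\kappa$.
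\end{claim}

\begin{proof}[Proof of Claim \ref{claim:step}]
Write $\beta=\beta_\sigma$. Choose $r\in G_\rho$ below the restrictions to $\rho$ of all members of $\sigma$, with $\gamma_r>\max(\beta+1,\mu)$, such that $r$ decides $\dot E_i\cap\beta$. Define $q$ of height $\gamma_r$, with domain $\dom(r)\cup d_\sigma$ and $q\res\rho=r$, as follows. For $\xi\in d_\sigma$, let $q(\xi)\res\beta$ be the union of the $\xi$-th coordinates of the members of $\sigma$. At Cohen coordinates, continue with the values $t$ and $\mu$. At club coordinates, put the value $1$ at $\beta$ if $\beta$ is a limit ordinal. All remaining values are $0$.

It suffices to show that $q$ is a condition, since it then lies in $\QQ$ and satisfies \ref{S1}. If $\sigma$ has a last member, there are no new points. So assume that $b$ is non-empty and has no largest element. Then $\beta=\sup_{s\in b}\mu_s\in C^*$, and \eqref{eq:Cstar} gives
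\begin{equation}\label{eq:notB}
\beta\notin B(Z,\vec T).
\end{equation}

Let $\xi\in d_\sigma$ be a club coordinate, say in the $j$-th block, and assume $q\res\xi\in\PP_\xi$. Let $H$ be $\PP_\xi$-generic over $\VV$ with $q\res\xi\in H$. We must show $\beta\notin K^H_\xi$, where the superscript denotes evaluation by $H$. The choice of $r$ ensures $a^H(\beta)=a(\beta)$ and $E^H_i\cap\beta=E_i\cap\beta$. Note also that $Z\cap\beta\in\VV$.

Fix $s_0\in b$ with $\xi\in d_{\sigma_{s_0}}$, and set $\gamma=\gamma_{s_0}$. By \ref{S3}, we have $E^H_j\setminus E^H_i\subseteq\gamma$, and $\xi,\rho_j\in d_{\sigma_s}$ for all $s\in b$ above $s_0$. For these $s$, the intervals $[\beta_s,\gamma_s]$ partition $(\gamma,\beta)$. We show:
\begin{itemize}
\item[$(*)$] Every $\nu\in E^H_j\cap Z\cap(\gamma,\beta)$ equals $\beta_s$ for some $s\in b$ above $s_0$, and $y^H_j(\nu)=s$. If $\xi$ is a protection coordinate, then also $\nu\in D^H_\xi$.
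\end{itemize}
Such a $\nu$ lies in $E_i\cap Z\subseteq D$, so it is a limit ordinal. Take $s$ with $\nu\in[\beta_s,\gamma_s]$. If $\nu>\beta_s$, then $\nu>\beta_s+1$, and \ref{S1} and \eqref{eq:E} give $\mu_s=y^H_j(\beta_s+1)<\nu$. But then \ref{M1} and \eqref{eq:D} give $\gamma_s<\nu$, a contradiction. So $\nu=\beta_s$, and $y^H_j(\nu)=s$ by \ref{S1}. As $\nu$ is a limit ordinal, $s$ has no immediate predecessor, and the intervals $[\beta_{s'},\gamma_{s'}]$ with $s_0<_Ts'<_Ts$ are cofinal in $\nu$. If $\xi$ is a protection coordinate, each of them meets $D^H_\xi$ by \ref{S2}, and so $\nu\in D^H_\xi$. This proves $(*)$.

Now suppose that $\beta\in K^H_\xi$.

\smallskip
\noindent\textbf{Case 1:} \emph{$\xi$ is a coding coordinate.} Then $a(\beta)=(x,e,z)$ with $e=E^H_j\cap\beta$ and $z=y^H_j\res\beta$. By $(*)$, the function $z$ is $<_T$-increasing on $(e\cap Z)\setminus(\gamma+1)$. Since $T=T_0$, this contradicts \eqref{eq:notB}.

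\smallskip
\noindent\textbf{Case 2:} \emph{$\xi$ is a protection coordinate.} By $(*)$,
\[
Z\cap(\gamma,\beta)\subseteq D^H_\xi\cup(\kappa\setminus E^H_j)=Z^H_\xi.
\]
By \ref{M2}, every tree in $\vec T^\xi\res\beta$ occurs in $\vec T\res\beta$. Thus $\beta\in B(Z^H_\xi,\vec T^\xi)$ implies $\beta\in B(Z,\vec T)$, which again contradicts \eqref{eq:notB}.

\smallskip
By Remark \ref{rem:new}, $q$ is a condition.
\end{proof}

As $X$ is stationary, there is $\delta\in X$ with $\gamma_t<\delta$ for all $t\in T\cap\delta$. Since $\delta\in R(T)$, some chain of $T$ is unbounded in $\delta$. Let $b$ be its downward closure. The heights $\gamma_t$ increase along $T$ and satisfy $\gamma_t>t$. Hence $\gamma_s<\delta$ for all $s\in b$, and $\sup_{s\in b}\gamma_s=\delta$. By Claim \ref{claim:step}, the conditions $q_s$ with $s\in b$ have a lower bound $q\le p_*$ in $\QQ$. By \ref{S2}, $q$ forces $\dot C\cap\delta$ to be unbounded in $\delta$, and so $q\Vdash\delta\in\dot C$.
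\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
Closure and the chain condition are given by Lemma \ref{lem:closed}. Counting nice names shows $2^\kappa\le\theta$ in $\VV[G]$, and the clubs $C_\xi$ show $2^\kappa\ge\theta$.

Every nice name for a subset of $\kappa$, including each $\dot K_\xi$, mentions at most $\kappa$ coordinates. So each such name is a $\PP_\Gamma$-name for a self-contained set $\Gamma$ of size $\kappa$. The poset $\PP_\Gamma$ has size $\kappa$, is ${<}\kappa$-closed by the proof of Lemma \ref{lem:closed}, and has incompatible conditions below every condition. Lemma \ref{lem:sub} and \ref{F:cohen} now give \eqref{t:cohen}.

In $\VV[G]$, let $\mathcal S$ be the family of all $X\subseteq\kappa$ for which there are clubs $C$ and $E$ and a function $y:\kappa\to\kappa$ with $C\cap A(X,E,y)=\emptyset$. This family is definable by a $\Sigma_1$-formula with parameters $a$ and $\kappa$. By Lemma \ref{lem:nofalse}, each member of $\mathcal S$ equals $X_\xi$ for an active $\xi$, and it is therefore stationary by Lemma \ref{lem:tail}.

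Finally, let $T\in\VV$ be branchless and let $X\subseteq R(T)$ be stationary in $\VV[G]$. Then $X\in\VV[G_{\rho_j}]$ for some successor ordinal $j<\kappa^+$, and $X$ is stationary there. By \ref{B1}, $X=X_\xi$ for some coding coordinate $\xi$ in the $j$-th block. This coordinate is active, so $C_\xi$, $E_j$ and $y_j$ witness $X\in\mathcal S$.
\end{proof}

\section{Applications}

It remains to derive the other results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:PFA}]
Assume $\PFA$. We show that $\omega_2\notin J[\omega_2]$. Let $T$ be a branchless tree on $\omega_2$ and let $C$ be a club. Take $N$ as in \ref{F:guess} with $T,C\in N$, so that $\delta=N\cap\omega_2\in C$. Suppose that a chain $b$ witnesses $\delta\in R(T)$, and let $d$ be its downward closure. Each node has at most $\omega_1$ predecessors, so $d\subseteq\delta$.

Let $z\in N$ be countable. The downward closure of $z\cap T$ is an element of $N$ of size at most $\omega_1$, so it is bounded in $\delta$. Pick $t\in b$ outside this closure. Every element of $d\cap z$ is comparable with $t$ and must therefore lie below $t$. Hence $d\cap z=\{s\in z\cap T\mid s<_Tt\}\in N$.

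The guessing property yields $e\in N$ with $e\cap N=d$. By elementarity, $e$ is a chain of $T$ that is unbounded in $\omega_2$, a contradiction. So $\delta\in C\setminus R(T)$, as required.

Since $S^2_0\in J[\omega_2]$ and $J[\omega_2]$ is an ideal containing $\NS_{\omega_2}$, we also have $S^2_1\notin J[\omega_2]$. By \ref{F:pres}, Theorem \ref{thm:neg} applies to both sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Force with $\Add(\kappa,1)$ to obtain $\VV[g]$, and then with the poset given by Theorem \ref{thm:tech} in $\VV[g]$. The two-step iteration is ${<}\kappa$-directed closed, has the $\kappa^+$-chain condition and forces $2^\kappa=\theta$. Let $\VV[G]$ be the final model, and fix $S\in\wp(\kappa)^\VV$.

Theorem \ref{thm:neg}, applied in $\VV[G]$, shows that (1) implies (2).

Assume (2). A tree and a club witnessing it lie in an intermediate $\Add(\kappa,1)$-generic extension of $\VV[g]$, and they witness $S\in J[\kappa]$ there. That model is also an $\Add(\kappa,1)$-generic extension of $\VV$, so (3) follows by homogeneity.

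Assume (3), and let $T$ witness $S\in J[\kappa]$ in $\VV[g]$. In $\VV[G]$, a set $X\subseteq S$ is stationary if and only if $X\cap R(T)$ belongs to the family $\mathcal S$ of Theorem \ref{thm:tech}. This gives (1).

The last assertion follows from Lemma \ref{lem:basic}\eqref{b:closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FA}]
The first part follows from Theorem \ref{thm:pos} and \ref{F:pres}. Lemma \ref{lem:basic}\eqref{b:app} and Corollary \ref{cor:dense} give the listed members of $J[\omega_2]$.

Since $2^\omega\le\omega_2$, the ideal $I[\omega_2]$ has a largest element $M$ modulo $\NS_{\omega_2}$ (see \cite[Section 2]{CL}). We have $M\in J[\omega_2]$, while $\omega_2\notin J[\omega_2]$ by the proof of Theorem \ref{thm:PFA}. So $\omega_2\setminus M$ is stationary. By Corollary \ref{cor:dense}, it has a stationary subset in $J[\omega_2]$, and this set has no stationary subset in $I[\omega_2]$.
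\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inacc}]
Part (1) follows from Lemma \ref{lem:basic}\eqref{b:aron} and Theorem \ref{thm:pos}. For (2), note that $\kappa$ stays inaccessible in ${<}\kappa$-directed closed extensions. If it is not weakly compact in such an extension, then there is a $\kappa$-Aronszajn tree in that extension, and we can apply (1) there. The converse follows from Theorem \ref{thm:neg} and Lemma \ref{lem:basic}\eqref{b:wc}.
\end{proof}

\begin{remark}
The equivalence in Theorem \ref{thm:pos} is proved for sets $S$ of the ground model. We do not know whether it is consistent that $J[\kappa]$ is proper and $\NS\res S$ is $\bD$-definable for \emph{every} $S\in J[\kappa]$. One parameter could not serve for all $S$ in the way that $a$ does above. Indeed, suppose that a $\bS$-definable family of stationary sets contained all stationary members of $J[\kappa]$. By Corollary \ref{cor:dense}, its closure under supersets would be the family of all stationary sets, and Theorem \ref{thm:neg} would give $\kappa\in J[\kappa]$.
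\end{remark}

\begin{thebibliography}{99}

\bibitem{AHKM} D. Asper\'o, T. Hyttinen, V. Kulikov and M. Moreno, \emph{On large cardinals and generalized Baire spaces}, arXiv:1708.02814.

\bibitem{Cox} S. Cox, \emph{Forcing axioms, approachability, and stationary set reflection}, J. Symb. Log. 86 (2021), 499--530.

\bibitem{CL} S. Cox and P. L\"ucke, \emph{Forcing axioms and the complexity of non-stationary ideals}, Monatsh. Math. 199 (2022), 45--84.

\bibitem{Cum} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{FW} S.-D. Friedman and L. Wu, \emph{Large cardinals and $\Delta_1$ definability of the nonstationary ideal}, preprint.

\bibitem{FWZ} S.-D. Friedman, L. Wu and L. Zdomskyy, \emph{$\Delta_1$-definability of the non-stationary ideal at successor cardinals}, Fund. Math. 229 (2015), 231--254.

\bibitem{HLSW1} S. Hoffelner, P. Larson, R. Schindler and L. Wu, \emph{Forcing axioms and the definability of the nonstationary ideal on the first uncountable}, J. Symb. Log.; arXiv:2208.05288.

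\bibitem{HLSW2} S. Hoffelner, P. Larson, R. Schindler and L. Wu, \emph{PFA and the definability of the nonstationary ideal}, arXiv:2310.13784.

\bibitem{HR} T. Hyttinen and M. Rautila, \emph{The canary tree revisited}, J. Symb. Log. 66 (2001), 1677--1694.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{KY} B. K\"onig and Y. Yoshinobu, \emph{Fragments of Martin's Maximum in generic extensions}, Math. Log. Q. 50 (2004), 297--302.

\bibitem{Larson} P. Larson, \emph{Separating stationary reflection principles}, J. Symb. Log. 65 (2000), 247--258.

\bibitem{L12} P. L\"ucke, \emph{$\Sigma^1_1$-definability at uncountable regular cardinals}, J. Symb. Log. 77 (2012), 1011--1046.

\bibitem{survey} P. L\"ucke, \emph{The complexity of non-stationary ideals}, arXiv:2404.03315.

\bibitem{MS} A. Mekler and S. Shelah, \emph{The canary tree}, Canad. Math. Bull. 36 (1993), 209--215.

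\bibitem{MV} A. Mekler and J. V\"a\"an\"anen, \emph{Trees and $\Pi^1_1$-subsets of ${}^{\omega_1}\omega_1$}, J. Symb. Log. 58 (1993), 1052--1070.

\bibitem{VW} M. Viale and C. Wei\ss, \emph{On the consistency strength of the proper forcing axiom}, Adv. Math. 228 (2011), 2672--2687.

\bibitem{Weiss} C. Wei\ss, \emph{The combinatorial essence of supercompactness}, Ann. Pure Appl. Logic 163 (2012), 1710--1717.

\end{thebibliography}

\end{document}
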